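\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\declaretheorem[name=Theorem,numberwithin=section]{theorem}
\declaretheorem[name=Lemma,numberlike=theorem]{lemma}
\declaretheorem[name=Proposition,numberlike=theorem]{proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\MMS}{\mathit{MMS}}

\title{Maximin fair allocations for subadditive valuations\\ from a single auction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Feige and Huang proved that indivisible items can be allocated to $n$ agents with monotone subadditive valuations so that every agent gets a $\frac{1}{14\log n}$ fraction of her maximin share (MMS). We give a short proof of this theorem, with the slightly better ratio $\frac{1}{6\lceil \log n\rceil+8}$.

Each agent splits her MMS bundles into pieces and submits random bids, and the items go to the highest bidders. With positive probability, this one auction satisfies everyone. The bidding adapts an idea of Li and Sun. Beyond Markov's inequality and the union bound, the only tool is von Neumann's minimax theorem. In particular, the proof does without the step that turns overlapping bundles into disjoint ones, on which the earlier proofs of this ratio and of better ratios rely.
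\end{abstract}

\section{Introduction}\label{sec:intro}

When heirs share an estate, or students share the seats in popular courses, the goods cannot be cut, and equal shares may not exist. Fair division asks what each participant can still be promised.

We study a set $\M$ of $m$ indivisible items and $n\ge 2$ agents with equal entitlements. Agent $i$ has a valuation $v_i:2^{\M}\to\mathbb{R}_{\ge 0}$. Her benchmark is the value that she can secure by dividing the items into $n$ bundles and choosing last. This is her \emph{maximin share},
$$\MMS_i=\max_{(B_1,\dots,B_n)}\ \min_{1\le j\le n} v_i(B_j),$$
where the maximum is over partitions of $\M$ into $n$ bundles. We fix a maximizing partition for each agent, and call its parts her \emph{MMS bundles}. All valuations have the following two properties.
\begin{itemize}
	\item \textbf{Monotonicity.} $v_i(S)\le v_i(T)$ whenever $S\subseteq T$.
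	\item \textbf{Subadditivity.} $v_i(S\cup T)\le v_i(S)+v_i(T)$ for all $S,T\subseteq\M$.
\end{itemize}

An \emph{allocation} gives the agents disjoint sets $A_1,\dots,A_n$. (By monotonicity, leftover items can be handed out arbitrarily.) It is \emph{$\rho$-MMS} if $v_i(A_i)\ge\rho\cdot \MMS_i$ for every $i$. Feige and Huang~\cite{FH25} proved that $\frac{1}{14\log n}$-MMS allocations always exist, where logarithms are to base~2. Better ratios, and very recently constant ones, have since been obtained (see Section~\ref{sec:related}). Our aim is a simple proof of their theorem, which we obtain in the following form.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
	Every instance with $n\ge2$ agents and monotone subadditive valuations has a $\rho$-MMS allocation with
	$$\rho=\frac{1}{6\lceil\log n\rceil+8}\ \ge\ \frac{1}{14\log n}.$$
\end{restatable}

The allocation is produced in three steps: preprocessing, splitting, and an auction. Preprocessing disposes of large items in the usual way. Each agent then splits each of her MMS bundles into $k=\Theta(\log n)$ pieces, which is where the logarithmic factor is lost. Having so many pieces lets her bid cheaply. She has a random bid that wins half the value of a piece with probability at least $\frac12$, and she can afford $t>\log n$ independent tries. A union bound over the agents then finishes the proof. The guarantee of the auction can be stated on its own, with no assumption on the values of single items.

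\begin{restatable}{proposition}{propauction}\label{prop:auction}
	Let $n$, $t$ and $k$ be positive integers with $\frac tk+\frac{n}{2^t}<1$. Suppose that each of $n$ agents has a monotone subadditive valuation $v_i$, and $kn$ disjoint sets that she values at $2r_i$ or more each. Then there is an allocation with $v_i(A_i)\ge r_i$ for every $i$.
\end{restatable}

\subsection{Related work}\label{sec:related}

The maximin share is due to Budish~\cite{Budish11}. For subadditive valuations, Ghodsi et al.~\cite{GHSSY22} showed that no ratio above $\frac12$ can be guaranteed, and achieved $\Omega(\frac1{\log m})$. Seddighin and Seddighin~\cite{SS24} achieved $\Omega(\frac1{\log n\log\log n})$, and later $\Omega(\frac1{(\log\log n)^2})$~\cite{SS25}. The proof of Feige and Huang~\cite{FH25} runs Feige's rounding algorithm~\cite{Feige09} $\Theta(\log n)$ times, resolves the overlaps at random, and bounds the loss using an inequality of Talagrand~\cite{Talagrand95}.

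Feige~\cite{Feige25} replaced the random resolution by a conversion theorem, proved by means of picking games on multigraphs. It turns bundles in which each item appears at most $d$ times into disjoint bundles, losing a factor of $O(d)$ when items are small. Combined with~\cite{Feige09} it gives the ratio $\frac1{8\log n}$, and combined with~\cite{SS25} it gives $\Omega(\frac{1}{\log\log n})$. Li and Sun~\cite{LS26} obtained $\Omega(\frac1{\log^* n})$ by applying it to the outcomes of a sequence of auctions. Neogi, Pashkovich and Swamy~\cite{NPS26} obtained $\frac19$, and Feige and Fine~\cite{FF26} obtained $\frac18$. Each of these last two proofs builds one allocation by an auction, builds a second one from dual prices and a potential function, and merges the two by the conversion theorem. Of these three components we need only the auction.

The ideas behind our auction come from earlier work. Bidding an independent sample of the prices that one faces goes back to Feldman, Fu, Gravin and Lucier~\cite{FFGL13}, and MacRury et al.~\cite{MNPSSS26} use it to rederive Feige's rounding. Neogi, Pashkovich and Swamy~\cite{NPS24,NPS25} combine it with the minimax theorem to get a bid distribution that does not depend on the prices. Feige and Fine~\cite[Claim 3.3]{FF26} do so with budgets that hold in expectation. Splitting a bundle of small items into pieces is a standard device (see~\cite{AMSS23} for an example).

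Closest to our work is the amplification theorem of Li and Sun~\cite[Theorem 1.4]{LS26}. It adds up independent bids to make an agent's failure probability exponentially small, as we do, and Proposition~\ref{prop:auction} is a variant of it. We add two things. The first is the observation that if bundles are split beforehand, then one auction serves all agents, and no overlaps ever arise. The second is the accounting. Li and Sun bound every realized bid, and pay for this in the success probability of every try. Applied to our pieces, their failure bound is roughly $(\frac12+\frac tk)^t$, which leads to a ratio of only about $\frac1{29\log n}$. We bound bids in expectation, keep success probability $\frac12$ in every try, and apply Markov's inequality once, to the sum of all bids.

\section{The allocation procedure}\label{sec:procedure}

The procedure rests on two lemmas, each concerning a single agent. The first supplies the pieces.

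\begin{lemma}[Splitting lemma]\label{lem:split}
	Let $v$ be monotone and subadditive, and let $k$ be a positive integer. Suppose that $v(B)\ge(3k-1)r$, and that every subset of $B$ with at most one item has value less than $r$. Then $B$ contains $k$ disjoint sets, each of value at least $2r$.
\end{lemma}

\begin{proof}
	We use induction on $k$. For $k=1$, take $B$ itself. For $k>1$, let $P$ be an inclusion-minimal subset of $B$ with $v(P)\ge 2r$. As $v(\emptyset)<r$, there is an item $e\in P$, and $v(P)\le v(P\setminus\{e\})+v(\{e\})<3r$. Hence $v(B\setminus P)\ge v(B)-v(P)>(3(k-1)-1)r$, and $B\setminus P$ contains the other $k-1$ sets.
\end{proof}

The second lemma supplies the bids. A \emph{bid vector} is a function $b:\M\to\{0,1,2,\dots\}$, and a \emph{price vector} is a function $y:\M\to\{1,2,\dots\}$. For a vector $x$ of either kind, $x(S)$ denotes $\sum_{e\in S}x(e)$. The set of items that $b$ \emph{wins} at prices $y$ is
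$$G(b,y)=\{e\in\M : b(e)\ge y(e)\}.$$

\begin{restatable}[Bidding lemma]{lemma}{lembid}\label{lem:bid}
	Let $v$ be monotone and subadditive, and suppose that there are $N\ge1$ disjoint sets, each of value at least $2r$. For every integer $W\ge m$ there is a random bid vector $b$ with $\E[b(\M)]\le \frac WN$ such that, for every price vector $y$ with $y(\M)\le W$,
	$$\Pr\big[v(G(b,y))\ge r\big]\ge\tfrac12 .$$
\end{restatable}

Its proof is given in Section~\ref{sec:bidding}. Now fix positive integers $t$ and $k$ with
\begin{equation}\label{eq:param}
	\frac tk+\frac n{2^t}<1,
\end{equation}
and let the \emph{target} of agent $i$ be $r_i=\frac{\MMS_i}{3k-1}$. The targets and the MMS bundles stay fixed throughout the procedure.

\begin{enumerate}
	\item \textbf{Preprocessing.} While some agent $i$ values a set of at most one remaining item at $r_i$ or more, give her this set, and remove both her and the set. Let $n'$ be the number of agents that remain. If $n'=0$, stop.

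	\item \textbf{Splitting.} At most $n-n'$ items were removed, so every remaining agent $i$ has $n'$ MMS bundles that are intact. Apply Lemma~\ref{lem:split} to each of them, with $r=r_i$. This gives her $kn'$ disjoint pieces, each of value at least $2r_i$.

	As $n'\le n$, inequality~\eqref{eq:param} holds also for $n'$, so the remaining instance meets the assumptions of Proposition~\ref{prop:auction}. In the next step and in its analysis, $n$, $m$ and $\M$ refer to this instance.

	\item \textbf{Auction.} Choose an integer $W$ so large that
	\begin{equation}\label{eq:W}
		\frac mW+\frac tk+\frac n{2^t}<1 .
	\end{equation}
	Every agent $i$ draws $t$ bid vectors from the distribution that Lemma~\ref{lem:bid} provides for $v_i$, with $N=kn$ and $r=r_i$. All $nt$ draws are independent. Her total bid $x_i$ is the sum of her $t$ vectors. She faces the prices $y_i(e)=1+\sum_{j\ne i}x_j(e)$, and receives $A_i=G(x_i,y_i)$.
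\end{enumerate}

An agent receives an item only if her total bid on it is strictly higher than that of every other agent, so the sets $A_i$ are disjoint. We now show that with positive probability they all meet their targets.

\propauction*

\begin{proof}
	Run the auction, and let $T=m+\sum_j x_j(\M)$. Each of the $nt$ draws has expected sum at most $\frac W{kn}$, so $\E[T]\le m+\frac tk W$. By Markov's inequality,
	$$\Pr[T>W]\le\frac mW+\frac tk .$$

	Let $F_i$ be the event that $y_i(\M)\le W$ and $v_i(A_i)<r_i$. Condition on the draws of all agents other than $i$, which determine $y_i$. If $y_i(\M)>W$, then $F_i$ does not occur. Otherwise, by Lemma~\ref{lem:bid}, each of the $t$ independent draws $b$ of agent $i$ satisfies $v_i(G(b,y_i))\ge r_i$ with probability at least $\frac12$. One such draw rules out $F_i$, because $b\le x_i$ implies $G(b,y_i)\subseteq A_i$. Hence $\Pr[F_i]\le 2^{-t}$.

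	By~\eqref{eq:W} and the union bound, there is an outcome in which $T\le W$ and no $F_i$ occurs. In this outcome every agent $i$ has $y_i(\M)\le T\le W$, and therefore $v_i(A_i)\ge r_i$.
\end{proof}

\section{Bidding with subadditive valuations}\label{sec:bidding}

It remains to prove the bidding lemma. We use the following form of von Neumann's minimax theorem~\cite{vN28}. (It is the usual statement for the matrix game whose pure strategies are the vertices of the two polytopes.)

\begin{theorem}[Minimax theorem]\label{thm:minimax}
	If $\Pi$ and $\Sigma$ are nonempty convex polytopes and $f$ is bilinear, then
	$$\max_{\pi\in\Pi}\min_{\sigma\in\Sigma}f(\pi,\sigma)=\min_{\sigma\in\Sigma}\max_{\pi\in\Pi}f(\pi,\sigma).$$
\end{theorem}

\lembid*

\begin{proof}
	Let $\Pi$ be the set of distributions over bid vectors $b\in\{0,\dots,W\}^{\M}$ that satisfy $\E[b(\M)]\le\frac WN$. Let $\Sigma$ be the set of distributions over price vectors $y$ with $y(\M)\le W$. Both are polytopes, and they are nonempty because of the all-zero bid and the all-one prices. Let $f(\pi,\sigma)=\Pr[v(G(b,y))\ge r]$, where $b\sim\pi$ and $y\sim\sigma$ are independent. We need a $\pi$ with $f(\pi,\sigma)\ge\frac12$ for all $\sigma$. As $f$ is bilinear, Theorem~\ref{thm:minimax} allows us to choose $\pi$ after seeing $\sigma$.

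	So fix $\sigma\in\Sigma$. As the $N$ given sets are disjoint, one of them, say $P$, has $\E_{y\sim\sigma}[y(P)]\le\frac WN$. Draw $y'\sim\sigma$, and bid $y'(e)$ on each $e\in P$ and $0$ on all other items. The distribution $\pi$ of this bid lies in $\Pi$. Against an independent $y\sim\sigma$, the bid wins the first of the two sets
	$$\{e\in P: y'(e)\ge y(e)\}\qquad\text{and}\qquad\{e\in P: y(e)\ge y'(e)\}.$$
	Their union is $P$, so by subadditivity at least one of them has value at least $r$. Exchanging $y$ and $y'$ shows that the two sets have the same distribution. Hence $f(\pi,\sigma)\ge\frac12$.
\end{proof}

All that is left for the main theorem is to choose the parameters.

\thmmain*

\begin{proof}
	Take $t=\lceil\log n\rceil+1$ and $k=2t+1$. Then $\frac tk<\frac12$ and $\frac n{2^t}\le\frac12$, so~\eqref{eq:param} holds. The agents removed in preprocessing meet their targets, and by Proposition~\ref{prop:auction} the remaining items can be allocated so that all other agents do too. The resulting ratio is $\frac1{3k-1}=\frac{1}{6\lceil\log n\rceil+8}$.

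	For $n=2$ the denominator is $14=14\log n$. For $n=3$ it is $20<14\log 3$. For $n\ge4$ it is less than $6\log n+14\le13\log n$.
\end{proof}

\subsection{Tightness of the bidding lemma}\label{sec:tight}

The probability $\frac12$ in Lemma~\ref{lem:bid} cannot be replaced by a larger constant. Let $m=N$ be even, let every nonempty set have value $1$, and take $r=\frac12$ and $W=Nh$ for a positive integer $h$. Draw $u$ uniformly from $\{1,\dots,2h-1\}$, and price half of the items at $u$ and the other half at $2h-u$. The prices sum to $W$, and each is uniform on $\{1,\dots,2h-1\}$. An independent random bid with $\E[b(\M)]\le h$ therefore wins some item with probability at most $\sum_e\frac{\E[b(e)]}{2h-1}\le\frac h{2h-1}$. The same bound then holds for some fixed price vector, and it tends to $\frac12$ as $h$ grows.

\section{Discussion}

The procedure gives a $\frac1{3k-1}$-MMS allocation for any $t$ and $k$ that satisfy~\eqref{eq:param}, and for large $n$ there are better choices than the one above. Take $t=\lceil\log n+\log\log n\rceil+3$ and $k=t+1$. Then $2^t\ge 8n\log n>nk$, so~\eqref{eq:param} holds, and the ratio becomes $\frac{1}{(3+o(1))\log n}$.

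Our analysis cannot go below a logarithmic loss, since~\eqref{eq:param} forces $k>t>\log n$. The constant ratios of~\cite{NPS26,FF26} are stronger. They are obtained by letting some agents fail in the auction, and serving these agents in a second allocation that overlaps the first. It would be interesting to know whether a constant ratio also has a proof in which the bundles never overlap.

\end{document}
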